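# A short proof that the first bifurcation in a tumor model with Robin boundary condition is unstable on both sides

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Xing proved that the first symmetry-breaking branch of a three-dimensional tumor model with Robin boundary condition is transcritical, and that it is linearly unstable on both sides of the bifurcation point. We give a short proof of both theorems, for all parameter values and with the same explicit constants. The main step writes the quadratic coefficient as a sum of two positive terms. Instability then follows by continuing two simple eigenvalues.

## 1. Introduction

Let $\beta,\gamma,\mu>0$ and $0<\tilde\sigma<1$. The quasi-stationary model for a tumor $\Omega(t)\subset\mathbb R^3$ is

$$
\begin{aligned}
&\Delta\sigma=\sigma,\qquad -\Delta p=\mu(\sigma-\tilde\sigma)&&\text{in }\Omega(t),\\
&\partial_\nu\sigma+\beta(\sigma-1)=0,\qquad p=\gamma\kappa,\qquad V_\nu=-\partial_\nu p&&\text{on }\partial\Omega(t).
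\end{aligned}\tag{1}
$$

Here $\nu$ is the outer normal, $V_\nu$ is the normal velocity, and $\kappa$ is the mean of the principal curvatures. Friedman and Lam [5] showed that there is a unique radial stationary solution. Its radius $R$ does not depend on $\mu$. For boundaries $r=R+\widetilde R(\omega,t)$, $\omega\in S^2$, problem (1) reads

$$
\partial_t\widetilde R=-G(\widetilde R,\mu),\qquad G(\widetilde R,\mu)=\nabla p\cdot\nabla(r-\widetilde R)\big|_{r=R+\widetilde R}.
$$

Huang, Zhang and Hu [7] found the values $\mu_2<\mu_3<\cdots$ at which the spherical harmonics of degree $2,3,\dots$ become neutral modes. They showed that an axisymmetric stationary branch bifurcates at $\mu_2$:

$$
\widetilde R(\varepsilon)=\varepsilon Y+O(\varepsilon^2),\qquad \mu=\mu(\varepsilon),\qquad Y=Y_{2,0}=\sqrt{\frac5{4\pi}}\,\frac{3\cos^2\theta-1}{2}.
$$

With $I_\alpha$ the modified Bessel function, put

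$$
b=\beta R,\quad x=\frac{RI_{5/2}(R)}{I_{3/2}(R)},\quad y=\frac{RI_{7/2}(R)}{I_{5/2}(R)},\quad d=x-y,\quad D=b+2+y,\quad k=\frac{b+1+x}{D}.
$$

Let $\tau=\frac17\sqrt{5/\pi}$, and define $K$ by

$$
\boxed{\,DK=\frac{(b+2)d+5y}{2}+(1-d)\Big[(b+2)k(5+y)-5(b+1)\Big].}\tag{2}
$$

**Theorem** (Chen and Xing [1, Theorems 1.1 and 1.2, Proposition 4.2]). *The number $K$ is positive, and the following hold.*

**(a)** *The bifurcation is transcritical, with*
$$\mu'(0)=-\frac{\mu_2^2\tilde\sigma R^2}{12\gamma}\,\tau K<0 .$$

**(b)** *The linearization $-G_{\widetilde R}(\widetilde R(\varepsilon),\mu(\varepsilon))$ has real eigenvalues*
$$
A\varepsilon+O(\varepsilon^2)\quad\text{and}\quad-3A\varepsilon+O(\varepsilon^2),\qquad A=\frac{\mu_2\tilde\sigma}{3R}\,\tau K>0 .
$$
*Hence for every sufficiently small $\varepsilon\ne0$ it has a positive eigenvalue, and the stationary solution is linearly unstable.*

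### Previous work

Friedman and Hu [4] proved the analogue of (a) for the Dirichlet condition $\sigma=1$. For the Robin condition, the only proof of the theorem that I know is in [1].

That proof solves for the second-order corrections to $\sigma$ and $p$. It reduces (a) to the signs of three Bessel expressions $E_1,E_2,E_3$, which it treats separately. The sign of $E_1$ is quoted from [4]. The sign of $E_2$ uses a hyperbolic-function identity checked with MATLAB, a power series expansion, and a table of fourteen integers with up to 22 digits. Part (b) uses a further two-parameter expansion and Kato's perturbation theory for an eigenvalue of multiplicity eight.

It is a classical principle that, under $O(3)$ symmetry, a nonzero quadratic coefficient forces instability on both sides; see [6, 8], and [10] for the liquid drop model. This principle motivates Section 5, although we use no result from those papers. The difficulty specific to (1) is to show that the coefficient never vanishes.

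### What is new

The contribution is the proof, which has three simplifications.

1. One boundary identity, (11), applies to both unknowns and eliminates their second-order corrections.
2. This identity produces the coefficient directly in the form (2). Its sign follows from $0<d<1$ alone, which replaces all three estimates for $E_1,E_2,E_3$.
3. Polarization replaces the second expansion. On two symmetry classes the critical eigenvalue is simple, so the implicit function theorem replaces multiple-eigenvalue perturbation theory.

Starting from the radial solution, we use only standard elliptic theory, Bessel's equation and recurrences, the implicit function theorem, and the Crandall–Rabinowitz theorem. The facts we need about the linearization at the sphere are due to [7] and are reproved here.

## 2. Positivity of $K$

For $n\ge0$ let $i_n(z)=z^{-1/2}I_{n+1/2}(z)$, and put

$$
f_n(r)=\frac{i_n(Rr)}{i_n(R)},\qquad x_n=\frac{R\,i_{n+1}(R)}{i_n(R)}>0,\qquad \Lambda_n=n+x_n .
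$$

Thus $x=x_1$ and $y=x_2$. Let $\mathcal Y_n$ be the space of real spherical harmonics of degree $n$. The regular solutions of $\Delta v=R^2v$ of angular degree $n$ are $f_n(r)\phi(\omega)$ with $\phi\in\mathcal Y_n$.

Bessel's equation and the recurrences $i_n'=ni_n/z+i_{n+1}$ and $i_1-i_3=5i_2/z$ give

$$
f_n'(1)=\Lambda_n,\qquad f_n''(1)=R^2+n(n+1)-2\Lambda_n,\qquad R^2=x(5+y).\tag{3}
$$

The next lemma uses the standard Riccati method for Bessel ratios (see, for example, [9]).

**Lemma 1.** *The sequence $\Lambda_n$ is strictly increasing. The numbers $e_n=(x-x_n)/(n-1)$, $n\ne1$, are positive, and $e_2>e_3>\cdots$.*

*Proof.* Regard $R>0$ as a variable and write a dot for $d/dR$. We use the following observation. If $z$ is bounded as $R\to0$, and $R\dot z+hz>0$ for a continuous function $h\ge1$, then $z>0$. Indeed, $z(R)\exp\int_1^R h(t)\,dt/t$ is strictly increasing and tends to $0$ as $R\to0$.

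Each $x_n$ tends to $0$ as $R\to0$. Since $\Lambda_n=Ri_n'(R)/i_n(R)$, Bessel's equation gives

$$R\dot\Lambda_n+\Lambda_n^2+\Lambda_n=R^2+n(n+1).$$

Hence $z=\Lambda_{n+1}-\Lambda_n$ satisfies $R\dot z+(\Lambda_n+\Lambda_{n+1}+1)z=2(n+1)$, and so is positive.

Equivalently, the Riccati equation reads $R\dot x_n+x_n^2+(2n+1)x_n=R^2$. Subtracting it from the same equation for $x_1$ gives

$$R\dot e_n+h_ne_n=2x,\qquad h_n=\Lambda_1+\Lambda_n+n,$$

so $e_n>0$. Finally, for $n\ge2$ the difference $z=e_n-e_{n+1}$ satisfies $R\dot z+h_nz=(h_{n+1}-h_n)e_{n+1}>0$, and so is positive. ∎

In particular, $d=e_2>0$ and $1-d=\Lambda_2-\Lambda_1>0$. Therefore

$$
k=1-\frac{1-d}{D}>1-\frac1{b+2}=\frac{b+1}{b+2}.\tag{4}
$$

Both terms on the right of (2) are thus positive, and **$K>0$**.

## 3. Rescaling and linearization

Divide lengths by $R$, and set

$$
\rho=\frac{\widetilde R}{R},\qquad u=\frac{3\sigma}{\tilde\sigma R^2},\qquad w=u+\frac{3p}{\mu\tilde\sigma R^2},\qquad g=\frac{3\gamma}{\mu\tilde\sigma R^3}.
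$$

On the boundary $r=1+\rho$ we have $\partial_\nu=J^{-1}N$, where

$$
Nv=\partial_rv-r^{-2}\nabla_\omega\rho\cdot\nabla_\omega v,\qquad J=\big(1+r^{-2}|\nabla_\omega\rho|^2\big)^{1/2}.
$$

With $C=3b/(\tilde\sigma R^2)$, the elliptic part of (1) becomes

$$
\begin{aligned}
&\Delta u=R^2u,&&\Delta w=3&&\text{for } r<1+\rho,\\
&Nu=J(C-bu),\quad&&w=u+g\kappa\quad&&\text{for } r=1+\rho .
\end{aligned}\tag{5}
$$

Moreover,

$$
G(R\rho,\mu)=\frac{\mu\tilde\sigma R}{3}F(\rho,g),\qquad\text{where } F(\rho,g)=N(w-u)\big|_{r=1+\rho}.\tag{6}
$$

**Smoothness.** Take $\rho$ small in $X=H^{13/2}(S^2)\subset C^5(S^2)$, and let $\widehat X=H^{7/2}(S^2)$. Pull (5) back to the unit ball $B$ by $r\omega\mapsto(r+\chi(r)\rho(\omega))\omega$, where $\chi$ is smooth, equal to $0$ near $0$ and to $1$ near $1$. The interior coefficients (in $C^3$), the boundary coefficients (in $C^4$) and $\kappa$ (in the algebra $H^{9/2}$) depend smoothly on $\rho$.

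At $\rho=0$, the Robin problem for $u$ and the Dirichlet problem for $w$ define isomorphisms from $H^5(B)$ onto $H^3(B)\times H^{7/2}(S^2)$ and $H^3(B)\times H^{9/2}(S^2)$, respectively. Since operator inversion is smooth, the pulled-back solutions depend smoothly on $(\rho,g)$ in $H^5(B)\subset C^3(\overline B)$. So $F$ is smooth near $\rho=0$, with values in $\widehat X$. By uniqueness of solutions, $F$ commutes with $O(3)$.

For $\rho=s\phi$ with $\phi$ smooth, it follows that $u$ and $w$ are jointly $C^3$ in $s$ and the space variable, up to the boundary. This justifies the Taylor expansions below. For $v=u$ or $w$ we write

$$v=v_0+sv_1+s^2v_2+\cdots$$

at fixed points of space. Then $\Delta u_j=R^2u_j$ and $\Delta w_j=0$ in $B$ for $j=1,2$. We write $[\,\cdot\,]_j$ for the coefficient of $s^j$ in a quantity evaluated on the moving boundary $r=1+s\phi$.

**Curvature.** Taking the divergence of the unit field $J^{-1}\nabla(r-\rho)$ gives

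$$2\kappa=r^{-2}\partial_r(r^2/J)-r^{-2}\operatorname{div}_\omega(\nabla_\omega\rho/J).$$

Since $r^2/J=r^2-\frac12|\nabla_\omega\rho|^2+O(s^4)$, we obtain, for $\phi\in\mathcal Y_n$,

$$
\kappa=\frac1{1+s\phi}+\frac{n(n+1)\,s\phi}{2(1+s\phi)^2}+O(s^3).\tag{7}
$$

**Order zero.** We have $w_0=r^2/2+\text{const}$. The sphere is stationary, so $F(0,g)=0$ and

$$C-bu_0(1)=u_0'(1)=1.$$

Since $u_0$ is a multiple of $f_0$ and $i_0'=i_1$, it follows that $u_0'=f_1$.

**Order one.** Let $\phi\in\mathcal Y_n$. The boundary conditions in (5) give, at $r=1$,

$$
(\partial_r+b)u_1=-(b+\Lambda_1)\phi,\qquad w_1=u_1+\tfrac g2(n-1)(n+2)\phi .
$$

Hence $u_1=-k_nf_n\phi$ and $w_1=a_nr^n\phi$, where

$$
k_n=\frac{b+\Lambda_1}{b+\Lambda_n},\qquad a_n=\frac g2(n-1)(n+2)-k_n .
$$

Note that $k_2=k$. Now $[Nw]_1=(1+na_n)\phi$ and $[Nu]_1=-b[u]_1=-b(1-k_n)\phi$. So $F_\rho(0,g)$ acts on $\mathcal Y_n$ as multiplication by

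$$\ell_n(g)=1+na_n+b(1-k_n).\tag{8}$$

We have

$$(b+n)k_n-(b+1)=\frac{(b+n)x-(b+1)x_n}{b+\Lambda_n},$$

so for $n\ne1$ formula (8) becomes

$$
\ell_n(g)=(n-1)\Big(\frac{n(n+2)}2\,g-c_n\Big),\qquad c_n=\frac{x+(b+1)e_n}{b+\Lambda_n}.
$$

By Lemma 1, each $c_n$ is positive and $c_2>c_3>\cdots$. The zeros of $\ell_2,\ell_3,\dots$ therefore decrease. The largest, $g_*=c_2/4$, corresponds to $\mu=\mu_2$. At $g=g_*$,

$$
\ell_2=0,\qquad \partial_g\ell_2=4,\qquad \ell_n>0\ \ (n\ne1,2),\qquad \ell_n\sim\tfrac12g_*n^3\ \ (n\to\infty).\tag{9}
$$

Write $a=a_2=2g_*-k$. By (8), the equation $\ell_2=0$ says $2a=-1-b(1-k)$. Together with (4), this gives

$$
a+2g_*=2a+k=-(b+1)(1-k)=-\frac{(b+1)(1-d)}{D}.\tag{10}
$$

## 4. The quadratic term

Let $\Pi$ be the $L^2(S^2)$-orthogonal projection onto $\mathcal Y_2$.

**Lemma 2.** *For all $\phi,\psi\in\mathcal Y_2$,*
$$\Pi F_{\rho\rho}(0,g_*)[\phi,\psi]=-2K\,\Pi(\phi\psi).$$

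*Proof.* Take $\rho=s\phi$ and $g=g_*$, and put $M=\Pi(\phi^2)$. By polarization it suffices to show that $\Pi[F]_2=-KM$.

Applying $\Pi$ to $\Delta_\omega(\phi^2)=-12\phi^2+2|\nabla_\omega\phi|^2$, and using $\Pi\Delta_\omega=-6\Pi$, gives

$$\Pi|\nabla_\omega\phi|^2=3M.$$

Let $v$ be $u$ or $w$. Then $v_1=\alpha f(r)\phi$, where $(\alpha,f)$ is $(-k,f_2)$ or $(a,r^2)$, respectively. Taylor's formula gives, with the right sides evaluated at $r=1$,

$$
\begin{aligned}
{[v]_2}&=\tfrac12v_0''\phi^2+\phi\,\partial_rv_1+v_2,\\
{[Nv]_2}&=\tfrac12v_0'''\phi^2+\phi\,\partial_r^2v_1-\nabla_\omega\phi\cdot\nabla_\omega v_1+\partial_rv_2 .
\end{aligned}
$$

The function $v_2$ solves the same homogeneous equation as $v_1$, so $\Pi v_2$ also has radial profile $f$. With $\Lambda=f'(1)$, it therefore cancels from the combination

$$
\Pi[Nv-\Lambda v]_2=\Big\{\tfrac12\big(v_0'''-\Lambda v_0''\big)+\alpha\big(f''-3-\Lambda^2\big)\Big\}_{r=1}M.\tag{11}
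$$

For $v=w$ we have $\Lambda=2$, and (11) reads

$$\Pi[Nw-2w]_2=-(1+5a)M.\tag{12}$$

For $v=u$ we have $\Lambda=2+y$. From $u_0'=f_1$ and (3), at $r=1$,

$$
\begin{aligned}
u_0'''-\Lambda u_0''&=R^2-2x-(2+y)(1+x)=d-2,\\
f_2''-3-\Lambda^2&=R^2-(1+y)(5+y)=-(1-d)(5+y).
\end{aligned}
$$

So (11) reads

$$\Pi[Nu-(2+y)u]_2=\Big(\frac d2-1+k(1-d)(5+y)\Big)M.\tag{13}$$

Next, $J=1+\frac12s^2|\nabla_\omega\phi|^2+O(s^3)$, and $[\kappa]_2=-5\phi^2$ by (7). The boundary conditions in (5) thus give

$$\Pi[Nu+bu]_2=\tfrac32M,\qquad \Pi[w-u]_2=-5g_*M.\tag{14}$$

Subtracting (13) from the first of these,

$$D\,\Pi[u]_2=\Big(\frac{5-d}{2}-k(1-d)(5+y)\Big)M.\tag{15}$$

Finally, write $F=(Nw-2w)+2(w-u)-(Nu+bu)+(b+2)u$. By (12) and (14),

$$\Pi[F]_2=(b+2)\Pi[u]_2-\Big(\frac52+5(a+2g_*)\Big)M.$$

Multiply by $D=b+2+y$ and insert (10) and (15):

$$
D\,\Pi[F]_2=\Big\{\frac{(b+2)(5-d)-5(b+2+y)}2-(1-d)\big[(b+2)k(5+y)-5(b+1)\big]\Big\}M.
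$$

By (2), the right side is $-DKM$. ∎

## 5. Proof of the theorem

Let $\theta,\varphi$ be the polar and azimuthal angles. For $m=0,2$, let $X_m\subset X$ and $\widehat X_m\subset\widehat X$ consist of the functions of the form $h(\theta)\cos m\varphi$ that are even under $\omega\mapsto-\omega$. Each of these spaces has an orthogonal basis with one spherical harmonic of each even degree $n\ge m$. The $L^2$-normalized basis elements of degree two are

$$Z_0=Y,\qquad Z_2=\text{const}\cdot\sin^2\theta\cos2\varphi .$$

Let $L_0=F_\rho(0,g_*)$. By (9) and Parseval's identity,

$$
L_0Z_m=0,\qquad L_0:X_m\cap Z_m^\perp\to\widehat X_m\cap Z_m^\perp\ \text{ is an isomorphism}.\tag{16}
$$

We need two integrals. For $P(z)=(3z^2-1)/2$,

$$
\frac{\int_{-1}^1P^3\,dz}{\int_{-1}^1P^2\,dz}=\frac{4/35}{2/5}=\frac27,\qquad
\frac{\int_{-1}^1P(z)(1-z^2)^2\,dz}{\int_{-1}^1(1-z^2)^2\,dz}=\frac{-32/105}{16/15}=-\frac27 .
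$$

Hence

$$\int_{S^2}YZ_0^2=\tau,\qquad \int_{S^2}YZ_2^2=-\tau.\tag{17}$$

**The branch.** The Crandall–Rabinowitz theorem [2] states the following. Let $F$ be a smooth map of Banach spaces with $F(0,g)=0$. Suppose that $F_\rho(0,g_*)$ has kernel $\mathbb RY$, and that its range has codimension one and does not contain $F_{\rho g}(0,g_*)Y$. Then near $(0,g_*)$ the zero set of $F$ consists of the line $\rho=0$ and one smooth curve $(\rho(s),g(s))$, with $\rho(0)=0$, $\rho'(0)=Y$ and $g(0)=g_*$.

By symmetry, $F(\cdot,g)$ maps a neighborhood of $0$ in $X_0$ into $\widehat X_0$. There the hypotheses hold by (9) and (16).

The branch of [7] comes from the same theorem in a space of even axisymmetric $C^{4+\alpha}$ functions, into which $X_0$ embeds. By local uniqueness the two curves coincide, and we may take $\varepsilon=Rs$.

**Proof of (a).** Differentiate $F(\rho(s),g(s))=0$ twice at $s=0$:

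$$L_0\rho''(0)+F_{\rho\rho}[Y,Y]+2g'(0)F_{\rho g}Y=0 .$$

Take the inner product with $Y$. By Lemma 2, (9) and (17),

$$4g'(0)=\tau K.\tag{18}$$

Since $\mu g=3\gamma/(\tilde\sigma R^3)$ and $\varepsilon=Rs$,

$$\mu'(0)=-\frac{\mu_2\,g'(0)}{Rg_*}=-\frac{\mu_2^2\tilde\sigma R^2}{12\gamma}\,\tau K .$$

**Proof of (b).** Let $L_s=F_\rho(\rho(s),g(s))$. This operator commutes with the symmetries of $\rho(s)$, which include rotations about the axis, $\varphi\mapsto-\varphi$ and $\omega\mapsto-\omega$. It therefore maps $X_m$ into $\widehat X_m$. Consider the equation

$$(L_s+\lambda)(Z_m+\psi)=0,\qquad \psi\in X_m\cap Z_m^\perp,\quad\lambda\in\mathbb R .$$

It holds at $(s,\psi,\lambda)=0$. Its derivative in $(\psi,\lambda)$ there is $(\psi,\lambda)\mapsto L_0\psi+\lambda Z_m$, which is an isomorphism onto $\widehat X_m$ by (16). The implicit function theorem gives a smooth real eigenvalue $\lambda_m(s)$ of $-L_s$ with $\lambda_m(0)=0$.

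Differentiate the equation at $s=0$ and take the inner product with $Z_m$. Lemma 2, (9) and (18) give

$$
\lambda_m'(0)=-\big\langle F_{\rho\rho}[Y,Z_m]+g'(0)F_{\rho g}Z_m,\ Z_m\big\rangle=2K\int_{S^2}YZ_m^2-\tau K .
$$

By (17),

$$\lambda_0'(0)=\tau K,\qquad\lambda_2'(0)=-3\tau K.$$

By (6), $G_{\widetilde R}=\frac{\mu\tilde\sigma}{3}F_\rho$. Substituting $s=\varepsilon/R$ gives the two eigenvalues in (b). Their eigenfunctions lie in $C^5(S^2)$, so they are also eigenfunctions in the $C^{4+\alpha}$ setting of [1].

Since $K>0$, an axisymmetric mode grows for small $\varepsilon>0$, and a mode of the form $h(\theta)\cos2\varphi$ grows for small $\varepsilon<0$. ∎

**Remark (agreement with the formula in [1]).** This comparison is not needed for the proof. Using $R^2=x(5+y)$, formula (2) becomes

$$
D^2K=\tfrac12(b+2+y)(bd+2x+3y)+(1-d)\big(yb^2+(R^2-2y)b+2R^2-3y\big).\tag{19}
$$

In the notation of [1], $x=R^2P_1(R)$, $y=R^2P_2(R)$ and $\tilde\sigma/3=\beta P_0(R)/(\beta+RP_0(R))$. The coefficients of $b^2$, $b$ and $1$ in (19) are

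$$
\begin{aligned}
\tfrac12(x+y)-xy+y^2&=-R^2E_1,\\
7x-\tfrac32y-5x^2+\tfrac{17}2xy-\tfrac52y^2-x^2y+xy^2&=-R^2E_2,\\
12x-10x^2+16xy-\tfrac32y^2-2x^2y+2xy^2&=-R^3E_3 .
\end{aligned}
$$

So (a) is exactly the formula of [1, Theorem 1.1]. Because $0<d<1$ and $R^2>5y$, formula (19) also shows that each of $E_1,E_2,E_3$ is negative.
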